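# Attractors and perfect complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Białynicki-Birula decomposition for derived categories. Let a split torus act on a smooth projective scheme $X$ over a base which may be singular and of any characteristic. The equivariant derived category of $X$ has a semiorthogonal decomposition into derived categories of fixed components, and the characters of the torus permute its terms freely. After the action is forgotten, the derived category of $X$ is a split nilpotent extension of that of the fixed locus. It follows that $X$ and its fixed locus have the same additive invariants, homotopy invariant or not. For isolated fixed points we describe $X$ by a finite-dimensional graded dg algebra with one simple module for each fixed point.

## 1. Introduction

The theorem of Białynicki-Birula [BB73] cuts a smooth projective variety with a torus action into attractors, which are affine space fibrations over the fixed components. Mayeux [Ma] constructs attractors for all submonoids of the character group, called magnets, over an arbitrary base. A principal use of attractors is to identify the cohomology or the motive of a variety with that of its fixed locus, up to shifts. The literal analogue for derived categories is false (Example 1.5). This article proves the statement that replaces it.

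### 1.1. Setting

Let $S$ be a scheme which is quasi-projective over a noetherian ring. Products are taken over $S$ and all functors are derived.

Let $M$ be a free abelian group of finite rank and let $T=D(M)_S$. We fix an embedding $M\subset\mathbb R$ and consider the magnet $N=M\cap\mathbb R_{\ge0}$. The case $M=\mathbb Z$ is that of $\mathbb G_m$-actions. In higher rank, $N$ is not finitely generated.

Let $X$ be a smooth projective $S$-scheme with an action of $T$ and a $T$-linearized ample line bundle $L$. Over a field such an $L$ always exists. Let $F_1,\dots,F_r$ be the connected components of the fixed scheme $X^0$, and let $Y_i\subset X^N$ be the attractor with limit in $F_i$.

We normalize weights so that the tangent spaces of $Y_i$ along $F_i$ have weights $\ge0$. Let $\eta_i\ge0$ be the weight along $F_i$ of the determinant of the conormal bundle of $Y_i$ in $X$.

Write $\operatorname{Perf}_T(X)$ for the category of equivariant perfect complexes, and $E\langle m\rangle$ for the twist of $E$ by $m\in M$. We have a weight decomposition
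$$E|_{F_i}=\bigoplus_{m\in M}E_{i,m},$$
and we put $\operatorname{wt}_i(E)=\{m\mid E_{i,m}\neq0\}$.

### 1.2. The periodic decomposition

Fix real numbers $c_1,\dots,c_r$ which are pairwise distinct modulo $M$.

**Definition 1.1.** For $c\in\mathbb R$, let $\mathcal W_c\subset\operatorname{Perf}_T(X)$ be the full subcategory of objects $E$ such that
$$\operatorname{wt}_i(E)+c_i\subset[c,\,c+\eta_i]\qquad\text{for all }i.$$

**Theorem 1.2.**

1. If $c=c_i+m$ with $m\in M$, then $E\mapsto E_{i,m}$ is an equivalence $\mathcal W_c\simeq\operatorname{Perf}(F_i)$. For all other $c$ we have $\mathcal W_c=0$.
2. We have $\mathcal W_c\langle m\rangle=\mathcal W_{c+m}$ for all $m\in M$.
3. There is a semiorthogonal decomposition
$$\operatorname{Perf}_T(X)=\langle\,\mathcal W_c\mid c\in\mathbb R\,\rangle .$$
That is, $\operatorname{Hom}(\mathcal W_c,\mathcal W_{c'})=0$ for $c>c'$, and every object is a finite iterated extension of objects of the $\mathcal W_c$.

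### 1.3. Forgetting the action

For smooth projective $S$-schemes $Z$ and $Z'$, we regard an object of $\operatorname{Perf}(Z\times Z')$ as the kernel of a functor $\operatorname{Perf}(Z')\to\operatorname{Perf}(Z)$. We write $\circ$ for convolution and $\mathcal O_\Delta$ for the identity kernel.

**Theorem 1.3.** There are kernels $P\in\operatorname{Perf}(X\times X^0)$ and $Q\in\operatorname{Perf}(X^0\times X)$ with the following properties.

1. $Q\circ P\cong\mathcal O_\Delta$ on $X^0\times X^0$.
2. The diagonal $\mathcal O_\Delta$ on $X\times X$ is an iterated extension of finitely many objects $P\circ B_1\circ Q,\dots,P\circ B_\nu\circ Q$, with $B_s\in\operatorname{Perf}(X^0\times X^0)$.
3. $[P\circ Q]=[\mathcal O_\Delta]$ in $K_0(X\times X)$.

### 1.4. Summary of consequences

1. The functor defined by $Q$ is a hyperbolic restriction for perfect complexes, equivariant or not. It is conservative, it has a section, and the morphisms it kills form a nilpotent ideal (cf. Corollary 6.1).
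2. Every additive invariant, such as $K$, $\mathrm{THH}$ or $\mathrm{TC}$, takes the same value on $X$ and on $X^0$. This holds integrally and after base change (cf. Corollary 6.2).
3. Over a field, suppose that $X^0$ consists of $r$ rational points. Then $\operatorname{Perf}_T(X)$ has a full exceptional collection made of the twists of $r$ objects. Moreover $\operatorname{Perf}(X)\simeq\operatorname{Perf}(A)$ for a finite-dimensional graded dg algebra $A$ with $A_0=k^r$ (cf. Corollary 6.3).

### 1.5. Examples

**Example 1.4.** Let $\mathbb G_m$ act on $\mathbb P^1$ in the usual way, with $F_1=\{0\}$ and $F_2=\{\infty\}$. Then $\eta_1=0$ and $\eta_2=1$. For $(c_1,c_2)=(0,\tfrac12)$, Theorem 1.2 gives the collection
$$\dots,\ \mathcal O,\ \mathcal O_\infty,\ \mathcal O\langle1\rangle,\ \mathcal O_\infty\langle1\rangle,\ \dots$$

**Example 1.5.** Let $\mathbb G_m$ act on $\mathbb P^2$ over a field, with fixed locus a line and a point. By Riemann–Roch, $\chi(E,E')-\chi(E',E)$ is divisible by $3$ for all $E,E'$ on $\mathbb P^2$. On $\mathbb P^1$ it equals $2$ for the pair $(\mathcal O,\mathcal O(1))$. So there is no fully faithful linear exact functor $\operatorname{Perf}(\mathbb P^1)\to\operatorname{Perf}(\mathbb P^2)$. Hence the nilpotent extension of Theorem 1.3 cannot be replaced by a semiorthogonal decomposition into the fixed components.

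### 1.6. Related literature

1. The geometry of attractors is due to Białynicki-Birula [BB73] and, over a base, to Hesselink [He81]. We use it in the form given in [Ma].
2. Over a field, the motivic decomposition is due to del Baño, Karpenko and Brosnan; see [Bro05]. Their method also gives the isomorphism of $K_0$-motives in Theorem 1.3 over a field. It relies on homotopy invariance, which fails over a singular base, and it does not describe the category itself.
3. The weight estimate of Lemma 2.3 is the one used by Teleman [Te00]. Proposition 3.2 is a version, for one attractor over a base, of the window theorem of Halpern-Leistner [HL15] and Ballard–Favero–Katzarkov [BFK19]. The decompositions in those works are built around a fixed window, which is not stable under twisting by characters. Here all the windows move with $c$. The resulting periodicity is what allows us to forget the action.
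4. Definition 1.1 is modelled on the degree condition for the stable envelopes of Maulik and Okounkov, and our construction follows the inductive scheme of [Ok21]. The proof of Proposition 5.1 is a categorical form of the duality between opposite stable envelopes. The link between windows and stable envelopes is due to Halpern-Leistner, Maulik and Okounkov; see also [COZZ, §5]. We require no symplectic form and no symmetry of the weights.
5. The kernel $Q$ is a coherent counterpart of Braden's hyperbolic localization [Bra03].
6. Orlov [Or20] asked which varieties are described by finite-dimensional dg algebras. Efimov [Ef] produces such descriptions from a decomposition of the diagonal in $K_0$, even for phantom categories. What Corollary 6.3 adds is the positive grading, with degree zero part indexed by the fixed points.

Two natural statements are **not** proved here.

* We do not show that $\operatorname{Perf}(X)$ has a full exceptional collection when $X^0$ is finite. This would be a case of Lunts's conjecture that Tate varieties have such collections; see [LZZ, §1].
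* We do not treat complete non-projective varieties, whose attractors need not be filtrable; see [GL].

### 1.7. Organization of the paper

Section 2 bounds the weights of coherent cohomology. Section 3 extends perfect complexes across one attractor. Section 4 proves Theorem 1.2. Section 5 compares the magnets $N$ and $-N$ and proves Theorem 1.3. Section 6 contains the applications.

## 2. Attractors and weights

In this section we recall the geometry that we need and deduce estimates on weights.

For a $T$-scheme $Z$ over $S$, we denote by $\Gamma(Z,-)$ the derived direct image **to $S$**. For an equivariant complex it is graded by $M$. Equivariant morphisms $E\to E'[n]$ are computed by the cohomology on $S$ of the weight zero part $\Gamma(Z,E^\vee\otimes E')_0$.

**Fact 2.1.** The $F_i$ are smooth and projective over $S$, and they can be numbered so that the following assertions hold.

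1. There are $T$-stable open subschemes $\emptyset=U_0\subset U_1\subset\dots\subset U_r=X$ such that $Y_i\to X$ induces a closed immersion $\iota_i:Y_i\to U_i$ with complement $U_{i-1}$.
2. The limit morphism $p_i:Y_i\to F_i$ is affine and smooth. The weight zero part of $p_{i*}\mathcal O_{Y_i}$ is $\mathcal O_{F_i}$, and all its weights lie in a monoid generated by finitely many negative numbers.
3. The immersion $\iota_i$ is regular, and its conormal bundle $\mathcal N_i$ has only positive weights along $F_i$.

*Proof.* Order the components by the weight of $L$. Locally on $S$, a power of $L$ embeds $X$ equivariantly in a projective space with a diagonal action. The attractor of that projective space is the disjoint union of the loci where the smallest weight of a nonzero coordinate is prescribed. These loci are filtered as in (1). Attractors commute with equivariant closed immersions [Ma, Proposition 12.2], so (1) follows.

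Attractors of smooth schemes are smooth [Ma, Corollary 11.2], and $p_i$ is an affine space fibration [Ma, Theorem 12.4]. On a stable affine open subscheme, the ideal of the attractor is generated by the homogeneous functions of positive weight [Ma, §3]. This gives the remaining assertions. ∎

We use only these properties, the ampleness of $L$, and the constancy of $\eta_i$ on $F_i$. We never use that $F_i$ is connected. So all our results also apply in three further situations:

* to $X\times S'$ over $S'$, with pieces $F_i\times S'$, for $S'$ smooth and projective over $S$;
* to the diagonal action on $X\times X$, with the pieces $F_i\times F_j$ in lexicographic order and the numbers $\eta_i+\eta_j$;
* to the magnet $-N$, after changing the signs of all weights. We denote by $\eta_i'\ge0$ the numbers which then replace the $\eta_i$.

**Lemma 2.2.** Let $E\in\operatorname{Perf}_T(Y_i)$ have weights $\le m$ along $F_i$. Then $p_{i*}E$ has weights $\le m$, and the restriction $(p_{i*}E)_m\to E_{i,m}$ is an isomorphism. If $E|_{F_i}=0$, then $E=0$.

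*Proof.* Put $\mathcal A=p_{i*}\mathcal O_{Y_i}$ and assume $E\ne0$. Locally on $F_i$, the complex $p_{i*}E$ is a bounded complex of finitely generated graded projective $\mathcal A$-modules. By Fact 2.1(2), its cohomology has a largest weight $m'$.

Locally, it therefore has a semifree resolution with generators of weights $\le m'$. So $p_{i*}E\otimes_{\mathcal A}\mathcal A_{<0}$ has weights $<m'$. This complex is the fiber of $p_{i*}E\to E|_{F_i}$. Hence $E|_{F_i}$ also has largest weight $m'$, and the two parts of weight $m'$ agree. All the assertions follow. ∎

**Lemma 2.3.** Let $E\in\operatorname{Perf}_T(U_i)$ have weights $\le m$ along $F_i$. Then the fiber of $\Gamma(U_i,E)\to\Gamma(U_{i-1},E)$ has weights $\le m-\eta_i$.

*Proof.* Let $\mathcal I$ be the ideal of $Y_i$, and let $d$ be its codimension. The fiber is the local cohomology
$$\operatorname*{colim}_k\ \Gamma\big(U_i,\mathcal Hom(\mathcal O/\mathcal I^k,E)\big).$$
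By duality for a regular immersion, the successive cones in this colimit are
$$\Gamma\big(Y_i,\ (\operatorname{Sym}^k\mathcal N_i)^\vee\otimes\det\mathcal N_i^\vee\otimes\iota_i^*E\big)[-d].$$
The coefficients have weights $\le m-\eta_i$ along $F_i$, so Lemma 2.2 applies. ∎

**Corollary 2.4.** Let $E\in\operatorname{Perf}_T(X)$. Every weight $w$ of $\Gamma(X,E)$ satisfies
$$\min_{i,\ m\in\operatorname{wt}_i(E)}(m+\eta_i')\ \le\ w\ \le\ \max_{i,\ m\in\operatorname{wt}_i(E)}(m-\eta_i).$$

*Proof.* For the upper bound, apply Lemma 2.3 at each step of the filtration $(U_i)$. For the lower bound, do the same with $-N$. ∎

## 3. Extension across an attractor

In this section we fix $i$ and compare equivariant perfect complexes on $U_i$ and on $U_{i-1}$.

For a perfect complex $B$ on $F_i$, placed in a single weight $m$, put
$$K_i(B)=\iota_{i*}p_i^*B.$$
This is an object of $\operatorname{Perf}_T(U_i)$ because $\iota_i$ is regular, and it vanishes on $U_{i-1}$. Let $\Sigma_i\subset(0,\eta_i]$ be the finite set of weights of $\bigoplus_{k\ge1}\Lambda^k\mathcal N_i$ along $F_i$.

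**Lemma 3.1.**

1. The weights of $K_i(B)$ along $F_i$ lie in $m+(\{0\}\cup\Sigma_i)$, and its part of weight $m$ is $B$.
2. Let $E\in\operatorname{Perf}_T(U_i)$ have weights $\ge m$ along $F_i$. Then taking parts of weight $m$ gives an isomorphism
$$\Gamma\big(U_i,E^\vee\otimes K_i(B)\big)_0\ \xrightarrow{\ \sim\ }\ \Gamma\big(F_i,E_{i,m}^\vee\otimes B\big).$$
In particular, some morphism $E\to K_i(E_{i,m})$ induces the identity of $E_{i,m}$.

*Proof.* For a perfect complex $G$ on $Y_i$, the complex $\iota_i^*\iota_{i*}G$ has a finite filtration with graded pieces $G\otimes\Lambda^k\mathcal N_i[k]$. The counit is the projection to the piece $k=0$. This gives (1).

By the projection formula, the source in (2) is $\Gamma(Y_i,\iota_i^*E^\vee\otimes p_i^*B)_0$. Along $F_i$ the coefficients have weights $\le0$, with weight zero part $E_{i,m}^\vee\otimes B$. We conclude by Lemma 2.2. ∎

**Proposition 3.2.**

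1. Let $E,E'\in\operatorname{Perf}_T(U_i)$. Assume that $m'-m<\eta_i$ for all $m\in\operatorname{wt}_i(E)$ and $m'\in\operatorname{wt}_i(E')$. Then restriction gives an isomorphism
$$\Gamma(U_i,E^\vee\otimes E')_0\cong\Gamma(U_{i-1},E^\vee\otimes E')_0 .$$
2. For every $w\in\mathbb R$, restriction is an equivalence
$$\{E\in\operatorname{Perf}_T(U_i)\mid\operatorname{wt}_i(E)\subset[w,w+\eta_i)\}\ \xrightarrow{\ \sim\ }\ \operatorname{Perf}_T(U_{i-1}).$$

*Proof.* Assertion (1) follows from Lemma 2.3. It shows that the functor in (2) is fully faithful. Its source is triangulated and idempotent complete, so its essential image is thick.

Equivariant perfect complexes are compact, because taking $T$-invariants is exact and commutes with direct sums. Since $L$ is ample, the objects $L^k\langle m\rangle$ generate the equivariant quasi-coherent derived category of $U_{i-1}$. Every compact object lies in the thick subcategory generated by a set of compact generators [Ne96, Theorem 2.1]. So the $L^k\langle m\rangle$ generate $\operatorname{Perf}_T(U_{i-1})$ as a thick subcategory.

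These objects extend to $U_i$. It is therefore enough to move the weights of any $E\in\operatorname{Perf}_T(U_i)$ into $[w,w+\eta_i)$ without changing $E|_{U_{i-1}}$.

Suppose that the smallest weight $m$ of $E$ along $F_i$ is $<w$. Replace $E$ by the fiber of $E\to K_i(E_{i,m})$. This removes the weight $m$ and creates weights only in $m+\Sigma_i$. When we repeat the operation, all weights stay in a finite union of translates of the monoid generated by $\Sigma_i$. That set has finitely many elements below $w$. So after finitely many steps all weights are $\ge w$.

Now apply the same operation to $E^\vee$, in order to remove its weights $m\le-w-\eta_i$. The weights created are at most $m+\eta_i\le-w$. After dualizing back, all weights lie in $[w,w+\eta_i)$. ∎

## 4. The periodic decomposition

This section proves Theorem 1.2.

We call $m+c_i$ a *height* of $E$ if $m\in\operatorname{wt}_i(E)$. A height determines the pair $(i,m)$, because the $c_i$ are distinct modulo $M$. Put
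$$h^-(E)=\min_{i,\ m\in\operatorname{wt}_i(E)}(m+c_i),\qquad h^+(E)=\max_{i,\ m\in\operatorname{wt}_i(E)}(m+c_i-\eta_i),$$
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Then $E\in\mathcal W_c$ if and only if $h^+(E)\le c\le h^-(E)$.

**Fact 4.1.** The weights of $\Gamma(X,E^\vee\otimes E')$ are at most $h^+(E')-h^-(E)$. In particular:

1. if $h^+(E')<h^-(E)$, then there is no nonzero equivariant morphism $E\to E'$;
2. if $E\neq0$, then $h^-(E)\le h^+(E)$.

*Proof.* The bound is the upper bound of Corollary 2.4, and (1) follows. For (2), apply (1) to the identity of $E$. ∎

**Proposition 4.2.** If $c\notin\bigcup_i(c_i+M)$, then $\mathcal W_c=0$. If $c=c_i+m$ with $m\in M$, then the following assertions hold.

1. Let $W\in\mathcal W_c$, and let $E\in\operatorname{Perf}_T(X)$ satisfy $h^-(E)\ge c$. Then the natural map
$$\Gamma(X,E^\vee\otimes W)_0\longrightarrow\Gamma\big(F_i,E_{i,m}^\vee\otimes W_{i,m}\big)$$
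is an isomorphism.
2. The functor $W\mapsto W_{i,m}$ is an equivalence $\mathcal W_c\simeq\operatorname{Perf}(F_i)$.

*Proof.* Let $\mathcal W_c(U_j)\subset\operatorname{Perf}_T(U_j)$ be defined by the conditions of Definition 1.1 at $F_1,\dots,F_j$.

Suppose that $c\notin c_j+M$. Since $\eta_j\in M$, neither endpoint of $[c-c_j,\,c-c_j+\eta_j]$ lies in $M$. The condition at $F_j$ is then the one in Proposition 3.2(2), so restriction is an equivalence
$$\mathcal W_c(U_j)\simeq\mathcal W_c(U_{j-1}).$$
If this applies to every $j$, we get $\mathcal W_c=0$.

Now let $c=c_i+m$. The equivalence applies to every $j\ne i$. Hence $\mathcal W_c(U_{i-1})=0$ and $\mathcal W_c\simeq\mathcal W_c(U_i)$.

Let $W\in\mathcal W_c(U_i)$, and let $C$ be the fiber of the morphism $W\to K_i(W_{i,m})$ of Lemma 3.1. Then $C$ vanishes on $U_{i-1}$, and its weights along $F_i$ lie in $(m,m+\eta_i]$. By Proposition 3.2(1), the identity of $C$ is zero. Thus
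$$W\cong K_i(W_{i,m})\quad\text{on }U_i. \tag{4.1}$$

We prove (1). Let $j>i$. Along $F_j$, the weights of $W$ are $<c-c_j+\eta_j$ and those of $E$ are $\ge c-c_j$. By Proposition 3.2(1) we may therefore replace $X$ by $U_i$. The assertion now follows from (4.1) and Lemma 3.1(2).

By (1), the functor in (2) is fully faithful. It is essentially surjective because $K_i(B)\in\mathcal W_c(U_i)$ for every $B$ of weight $m$. ∎

We apply Proposition 4.2 to $X\times F_i$ over the base $F_i$. The diagonal of $F_i$ is perfect because $F_i$ is smooth over $S$. So there is an object
$$P_i\in\mathcal W_{c_i}(X\times F_i)\qquad\text{with}\qquad(P_i)_{i,0}\cong\mathcal O_\Delta .$$

**Corollary 4.3.** Let $Z$ be smooth and projective over $S$, with trivial action. Up to isomorphism, the objects of $\mathcal W_{c_i+m}(X\times Z)$ are the $(P_i\circ B)\langle m\rangle$ with $B\in\operatorname{Perf}(F_i\times Z)$.

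*Proof.* By base change, $(P_i\circ B)_{j,m'}\cong(P_i)_{j,m'}\circ B$ for all $j$ and $m'$. So $(P_i\circ B)\langle m\rangle$ lies in $\mathcal W_{c_i+m}(X\times Z)$. It corresponds to $B$ under the equivalence of Proposition 4.2(2). ∎

*Proof of Theorem 1.2.* Assertion (1) is Proposition 4.2, and (2) is clear from the definition. Semiorthogonality is Fact 4.1(1). It remains to decompose a nonzero object $E$.

Write $h^-(E)=c=c_i+m$. By Proposition 4.2, there are $W\in\mathcal W_c$ and a morphism $E\to W$ which induces an isomorphism $E_{i,m}\to W_{i,m}$. Let $E'$ be its fiber. Since $h^+(W)\le c\le h^+(E)$, we have
$$h^-(E')>h^-(E),\qquad h^+(E')\le h^+(E).$$
We repeat the construction with $E'$, and we claim that it reaches $0$ after finitely many steps.

Let $\Sigma$ be the finite set of positive numbers $h-c_j$, where $1\le j\le r$ and $h$ is a height of $P_j$. By Corollary 4.3, the heights of an object of $\mathcal W_c$ lie in $c+(\{0\}\cup\Sigma)$. So all heights occurring in the process lie in the set $H$ of sums of a height of $E$ and an element of the monoid generated by $\Sigma$.

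As long as the object is nonzero, its invariant $h^-$ is at most $h^+(E)$, by Fact 4.1(2). This invariant increases strictly and belongs to $H$. Since $H$ has finitely many elements $\le h^+(E)$, the process stops. ∎

## 5. Opposite magnets and the diagonal

This section proves Theorem 1.3.

We apply Section 4 to the magnet $-N$, with the same numbers $c_i$, and we transpose the resulting kernels. This gives objects $Q_i\in\operatorname{Perf}_T(F_i\times X)$. The two families of kernels satisfy $(P_i)_{i,0}\cong(Q_i)_{i,0}\cong\mathcal O_\Delta$ and
$$\operatorname{wt}_k(P_j)\subset c_j-c_k+[0,\eta_k],\qquad \operatorname{wt}_k(Q_i)\subset c_k-c_i+[-\eta_k',0]. \tag{5.1}$$

**Proposition 5.1.** We have $Q_i\circ P_j=0$ for $i\ne j$, and $Q_i\circ P_i\cong\mathcal O_\Delta$.

*Proof.* We work over the base $S'=F_i\times F_j$. Let $V$ and $W$ be the pullbacks of $Q_i$ and $P_j$ to $X\times S'$. Then $Q_i\circ P_j$ is the direct image of $V\otimes W$ to $S'$. By (5.1),
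$$\operatorname{wt}_k(V\otimes W)\subset c_j-c_i+[-\eta_k',\eta_k]\qquad\text{for all }k.$$
By the two bounds of Corollary 2.4, the only possible weight of $Q_i\circ P_j$ is $c_j-c_i$. If $i\neq j$, this number is not in $M$, so $Q_i\circ P_j=0$.

If $i=j$, the complex $Q_i\circ P_i$ is concentrated in weight zero. By (5.1) we have $h^-(V^\vee)\ge c_i$ and $W\in\mathcal W_{c_i}(X\times S')$. So Proposition 4.2(1) gives
$$Q_i\circ P_i\cong(Q_i)_{i,0}\circ(P_i)_{i,0}\cong\mathcal O_\Delta.\qquad ∎$$

*Proof of Theorem 1.3.* Put $P=\bigoplus_iP_i$ and $Q=\bigoplus_iQ_i$, and forget the equivariant structures. Assertion (1) is Proposition 5.1.

For (2), choose real numbers $c'_1,\dots,c'_r$ such that the $r^2$ sums $c_i+c_j'$ are pairwise distinct modulo $M$. This is possible because $M$ is countable. Let $P_j'\in\operatorname{Perf}_T(F_j\times X)$ be the transposes of the kernels of Section 4 for the magnet $N$ and the numbers $c'_j$. We apply Theorem 1.2 to the diagonal action on $X\times X$, with the number $c_i+c'_j$ attached to $F_i\times F_j$.

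Let $B\in\operatorname{Perf}(F_i\times F_j)$. Every weight of $P_i\circ B\circ P'_j$ along $F_k\times F_l$ lies in $\operatorname{wt}_k(P_i)+\operatorname{wt}_l(P_j')$. Hence
$$P_i\circ B\circ P_j'\in\mathcal W_{c_i+c'_j}(X\times X).$$
The sets $\operatorname{wt}_i(P_i)$ and $\operatorname{wt}_j(P_j')$ consist of nonnegative numbers. So the weight zero part of this object along $F_i\times F_j$ is $B$.

By Theorem 1.2(1) and (2), every object of every $\mathcal W_c(X\times X)$ is therefore isomorphic to a twist of some $P_i\circ B\circ P_j'$. The diagonal of $X$ is an equivariant perfect complex. By Theorem 1.2(3), it is a finite iterated extension of such twists.

Now apply Theorem 1.2 and Corollary 4.3 to the magnet $-N$ over the base $F_j$. They show that $P_j'$ is a finite iterated extension of twists of objects $B'\circ Q_l$, with $B'\in\operatorname{Perf}(F_j\times F_l)$. Convolution is exact, and the twists disappear when we forget the action. This proves (2).

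Finally, put $\beta=\sum_s[B_s]$. By (2) we have $[\mathcal O_\Delta]=[P]\circ\beta\circ[Q]$. Compose with $[Q]$ on the left and with $[P]$ on the right. By (1) we obtain $\beta=[\mathcal O_\Delta]$, which gives (3). ∎

## 6. Applications

In this section we denote by
$$\Phi:\operatorname{Perf}(X^0)\to\operatorname{Perf}(X),\qquad\Psi:\operatorname{Perf}(X)\to\operatorname{Perf}(X^0)$$
the functors with kernels $P$ and $Q$. The integer $\nu$ is the one of Theorem 1.3(2).

### 6.1. Nilpotence

**Corollary 6.1.**

1. Every object of $\operatorname{Perf}(X)$ is an iterated extension of $\nu$ objects in the image of $\Phi$.
2. If $\Psi(E)=0$, then $E=0$.
3. A composition of $\nu$ morphisms, each killed by $\Psi$, is zero.
4. For $B,B'\in\operatorname{Perf}(X^0)$ we have
$$\operatorname{Hom}(\Phi B,\Phi B')=\operatorname{Hom}(B,B')\oplus J(B,B'),$$
where $J$ is an ideal with $J^\nu=0$.

*Proof.* Theorem 1.3(2) gives functors $0=G_0,G_1,\dots,G_\nu=\operatorname{Id}$ and functorial triangles
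$$G_{s-1}\to G_s\to\Phi\,\Theta_s\Psi ,$$
where $\Theta_s$ has kernel $B_s$. This proves (1) and (2).

We show by induction on $s$ that $G_s$ kills every composition $f_s\circ\dots\circ f_1$ of morphisms killed by $\Psi$. Write $f_1:E_0\to E_1$. Since $\Phi\Theta_s\Psi(f_1)=0$, the morphism $G_s(f_1)$ factors through $G_{s-1}(E_1)$. By induction, $G_{s-1}$ kills $f_s\circ\dots\circ f_2$. The claim follows, and the case $s=\nu$ is (3).

For (4), use $\Psi\Phi\cong\operatorname{Id}$ and take for $J$ the kernel of $\Psi$. ∎

### 6.2. Additive invariants

By an *additive invariant* we mean a functor $\mathbb E$ from small stable $\infty$-categories, possibly linear over the base, to an additive category, such that
$$\mathbb E(G)=\mathbb E(G')+\mathbb E(G'')$$
for every cofiber sequence $G'\to G\to G''$ of exact functors. Connective and nonconnective $K$-theory, Hochschild and cyclic homology, $\mathrm{THH}$ and $\mathrm{TC}$ have this property; see [BGT13]. We write $\mathbb E(Z)$ for $\mathbb E(\operatorname{Perf}(Z))$.

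**Corollary 6.2.** Let $S'$ be a quasi-compact and quasi-separated $S$-scheme, and let $\mathbb E$ be an additive invariant. Then $P$ and $Q$ induce mutually inverse isomorphisms
$$\bigoplus_{i=1}^r\mathbb E(F_i\times S')\ \cong\ \mathbb E(X\times S').$$

*Proof.* By additivity, the morphism induced by a kernel depends only on its class in $K_0$. The identities of Theorem 1.3(1) and (3) are preserved by base change, since $X$ and $X^0$ are flat and proper over $S$. ∎

### 6.3. Isolated fixed points

**Corollary 6.3.** Let $S=\operatorname{Spec}k$ with $k$ a field, and assume that $X^0$ consists of $r$ rational points.

1. The objects $P_i\langle m\rangle$, ordered by the numbers $c_i+m$, form a full exceptional collection in $\operatorname{Perf}_T(X)$.
2. There is a finite-dimensional dg algebra $A$ such that $\operatorname{Perf}(X)\simeq\operatorname{Perf}(A)$, with an additional grading
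$$A=A_0\oplus A_1\oplus\dots\oplus A_d,\qquad A_0=k^r,$$
preserved by the differential. If $M=\mathbb Z$, one can take $d=r\cdot\max_i(\eta_i-\eta_i')$.

*Proof.* Assertion (1) is Theorem 1.2.

For (2), replace $T$ by a one-parameter subgroup with the same fixed scheme, so that $M=\mathbb Z$. Take $c_i=i/r$. By Corollary 6.1(1), the object $P=\bigoplus P_i$ generates $\operatorname{Perf}(X)$. Hence $\operatorname{Perf}(X)$ is equivalent to the category of perfect modules over $R=\operatorname{RHom}_X(P,P)$ [Ke94].

Compute $R$ with equivariant locally free complexes and a stable affine cover, so that it is graded by weights. Give the part of weight $w$ of $\operatorname{RHom}_X(P_i,P_j)$ the additional degree
$$j-i-rw.$$
This degree is additive under composition. By (5.1),
$$\operatorname{wt}_l(P_i^\vee\otimes P_j)\subset c_j-c_i+[-\eta_l,\eta_l]\qquad\text{for all }l.$$
So Corollary 2.4 shows that $H^*(R)$ lies in additional degrees between $0$ and $d=r\cdot\max_l(\eta_l-\eta'_l)$.

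Degree zero forces $i=j$ and $w=0$. By (1), the corresponding part of $H^*(R)$ is $k^r$. We may thus replace $R$ by the quasi-isomorphic subalgebra $k^r\oplus R_{>0}$.

The cohomology of $R$ is finite-dimensional. Adjoin free generators over $k^r$ successively in the degrees $1,2,\dots$, finitely many at each step, so as to correct the cohomology in that degree. We obtain a graded quasi-isomorphism $R'\to R$, with $R'_0=k^r$ and every $R'_n$ finite-dimensional. The ideal $R'_{>d}$ is acyclic, so $A=R'/R'_{>d}$ has the required properties. ∎

## References

[BB73] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[BFK19] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. reine angew. Math. 746 (2019).

[BGT13] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

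[Bra03] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[Bro05] P. Brosnan, *On motivic decompositions arising from the method of Białynicki-Birula*, Invent. Math. 161 (2005).

[COZZ] Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, *Stable envelopes for critical loci*, arXiv:2512.23929.

[Ef] A. Efimov, *Wall finiteness obstruction for DG categories*, preprint, 2023.

[GL] T. Gonzales, C. Lowen, *Structural properties of Białynicki-Birula decompositions*, arXiv:2604.27634.

[He81] W. Hesselink, *Concentration under actions of algebraic groups*, Lecture Notes in Math. 867, Springer, 1981.

[HL15] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).

[Ke94] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).

[LZZ] X. Lin, N. Zhang, S. Zhang, *Stably irrational varieties with full exceptional collections*, arXiv:2612.20802.

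[Ma] A. Mayeux, *Algebraic Magnetism*, with an appendix by M. Romagny, arXiv preprint, first version 2022.

[Ne96] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996).

[Ok21] A. Okounkov, *Inductive construction of stable envelopes*, Lett. Math. Phys. 111 (2021).

[Or20] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020), arXiv:1907.08162.

[Te00] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).
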